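\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand\mysection[1]{\refstepcounter{section}
  \section*{\centering\normalsize\bf\thesection.~#1}}
\newcommand\proof{P\,r\,o\,o\,f}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\I}{{\bf I}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\large\bf A dichotomy for the mixing rates\\
of ergodic Markov chains}

\begin{abstract}\noindent
We show that an aperiodic positive Harris chain either is geometrically
ergodic or has a universal first-order behaviour along an infinite set of
times. Along this set the absolute regularity coefficient $\beta(n)$ is
equivalent to twice the strong mixing coefficient $\alpha(n)$, and the
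transition probabilities approach their limits from above, with relative
error $\alpha(n)$. No drift condition and no information on return times is
assumed. The set has logarithmic density one if $\beta(n)$ is bounded below
by a power of $n$. It contains all times if $\beta(n)$ is within constant
factors of a subexponential sequence. We also find the subexponential
sequences that occur as mixing rates, and prove that the classical formula
for the remainder in the discrete renewal theorem holds if and only if the
integrated tail is subexponential.
\\[2mm]
{\it Keywords}: subexponential distributions, Harris chains, mixing
coefficients, subgeometric ergodicity, renewal theorem.
\end{abstract}

\mysection{Introduction}

Let $X=(X_n)$ be a Markov chain on a countably generated measurable space
$E$, with kernel $P$ and invariant probability $\pi$. Write $\|\cdot\|$ for
the total variation norm of a signed measure, and put
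\begin{gather*}
d_x(n)=\tfrac12\|P^n(x,\cdot)-\pi\|,\qquad
\beta(n)=\int d_x(n)\,\pi(dx),\\
\alpha(n)=\sup_{A,B}|\P_\pi(X_0\in A,\ X_n\in B)-\pi(A)\pi(B)|.
\end{gather*}
Thus $\beta$ and $\alpha$ are the absolute regularity and strong mixing
coefficients of the stationary chain \cite{Dav}. All three sequences are
non-increasing, and $2\alpha(n)\le\beta(n)$. We call $X$ {\em ergodic} if
$d_x(n)\to0$ for every $x$, that is, if it is aperiodic and positive Harris
recurrent. We call it {\em geometrically ergodic} if in addition
$\beta(n)=O(e^{-\varepsilon n})$ for some $\varepsilon>0$; see \cite{NT1}
for the equivalent forms of this property.

Slower rates have mostly been studied through inequalities. Upper bounds
follow from moments of return times or from drift conditions
\cite{NT2,TT,DFMS}. Lower bounds from drift conditions were obtained recently
by Bre\v sar and Mijatovi\'c \cite{BM}. By the work of Bolthausen \cite{Bo}
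and Rio \cite[Chapter 9]{Rio}, weighted series of $\alpha(n)$ and of
$\beta(n)$ converge together for a wide class of subgeometric weights.
Bradley \cite{Br} constructed reversible chains whose coefficients have a
prescribed order. Exact asymptotics are known for renewal sequences
\cite{CNW,Ro,Gr,Fr}, for the M/G/1 queue \cite{AT}, and for countable chains
and dynamical systems with polynomial return times \cite{Is,Sa,Go}. Such
results start from an assumption on the tail of a return time or a service
time.

For sums of independent random variables more is known. Subexponentiality,
and its local version developed by Asmussen, Foss and Korshunov \cite{AFK},
give exact asymptotics for random sums, random walk maxima and defective
renewal equations. These conditions are also necessary
(\cite{K}, \cite[Theorem 2]{AFK}). Moreover, the subexponential asymptotics
of the two-fold convolution hold along a subsequence for {\em every} heavy
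tail (Rudin \cite{Ru}, Foss and Korshunov \cite{FK}). Our purpose is to
obtain statements of the last two kinds for the proper renewal equation and
for the convergence of Markov chains. We write $a\asymp b$ if $a=O(b)$ and
$b=O(a)$. A sequence is called subexponential if it is proportional to the
tail of a subexponential distribution (Definition 1 below).

\begin{Theorem}\label{main}
Let $X$ be ergodic but not geometrically ergodic. Then there are sets
$K_1\subseteq K_2\subseteq\cdots$ with $\pi(K_j)\to1$ and an infinite set
$\cN$ of positive integers such that, for each $K=K_j$ and as $n\to\infty$
along $\cN$,
\begin{gather}
\beta(n)-2\alpha(n)=o(\alpha(n)),\label{r1}\\
\int_K|d_x(n)-\alpha(n)|\,\pi(dx)=o(\alpha(n)),\label{r2}\\
\int_K\int_K\|P^n(x,\cdot)-P^n(y,\cdot)\|\,\pi(dx)\pi(dy)=o(\alpha(n)),
\label{r3}\\
\sup_{A,B\subseteq K}\bigl|\P_\pi(X_0\in A,\ X_n\in B)
-(1+\alpha(n))\pi(A)\pi(B)\bigr|=o(\alpha(n)).\label{r4}
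\end{gather}

{\rm(i)} If $\beta(n)\ge cn^{-p}$ for some $c,p>0$ and all $n\ge1$, then
$\cN$ may be chosen with logarithmic density one.

{\rm(ii)} Let $r$ be subexponential. If $\alpha\asymp r$, or $\beta\asymp r$,
or $d_x\asymp r$ for all $x$ in a set of positive $\pi$-measure, then $\cN$
may be taken to consist of all positive integers.
\end{Theorem}

In particular, $\liminf\beta(n)/\alpha(n)=2$ for every ergodic chain that is
not geometrically ergodic. This is a counterpart of the lower limit $2$ in
\cite{FK}. By (ii), two-sided bounds of order $n^{-p}$ or $e^{-n^\gamma}$,
$0<\gamma<1$, with any constants, already force exact asymptotic relations.
For a countable chain these read
$$
\frac{P^n(x,y)}{\pi(y)}-1\ \sim\ d_x(n)\ \sim\ \alpha(n)\ \sim\
\frac{\beta(n)}2\qquad\mbox{for all }x,y.
$$
Without some regularity the exceptional times cannot be removed (Example 2).

The passage from a subexponential regeneration time to the asymptotics of the
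renewal sequence is classical, and so is the decomposition by which we
transfer it to a chain. The contribution of this paper is the reverse
passage, from the rate of convergence to the regeneration time, together with
the results free of regularity assumptions that it makes possible.

Section \ref{Maj} contains a convolution estimate and two constructions of
subexponential majorants. Section \ref{Ren} treats renewal sequences and
gives the necessary and sufficient condition for the remainder formula.
Theorem \ref{main} is proved in Section \ref{Har}. Section \ref{Cou} gives
criteria for geometric ergodicity and describes the attainable rates. In
Section \ref{Ind} we determine when (\ref{r2}) holds pointwise; the threshold
is $e^{-\sqrt n}$. Section \ref{Loc} gives a local form of (\ref{r4}).

\mysection{Subexponential majorants}\label{Maj}

{\bf Definition 1.} A positive sequence $r(n)$, $n\ge0$, is
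{\em subexponential} if $r(n)/r(0)=\P(\xi\ge n)$ for a non-negative
integer-valued $\xi$ whose independent copies satisfy
$\P(\xi_1+\xi_2\ge n)\sim2\P(\xi\ge n)$.

We use the following standard facts \cite{FKZ}. If $r$ is subexponential,
then $r(n+1)\sim r(n)$. The sequence $k\mapsto r(km)$ is subexponential for
each fixed $m$, and so is any non-increasing sequence equivalent to $r$. A
positive sequence $r\downarrow0$ with $r(n+1)\sim r(n)$ and $r(n)=O(r(2n))$
is subexponential.

Fix a subexponential $r$, normalised by $r(0)=1$. For every $L$ there is
$n_0(L)$ with the following property. If $n\ge n_0(L)$, $c_k\ge0$, and
$\sum_{k\ge j}c_k\le Ar(j)$ for $L\le j\le n-L$, then
\begin{equation}\label{mid}
\sum_{k=L}^{n-L}c_k\,r(n-k)\le3A\,r(L)\,r(n).
\end{equation}
Indeed, the left side is the expectation of the sum of $c_k$ over
$\max(L,n-\xi_2)\le k\le n-L$. Hence it is at most
$A\P(\xi_1+\xi_2\ge n,\ \xi_1\ge L,\ \xi_2\ge L)$. Subtracting the events
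$\{\xi_1<L,\ \xi_2\ge n\}$ and $\{\xi_2<L,\ \xi_1\ge n\}$ from
$\{\xi_1+\xi_2\ge n\}$ bounds this probability by $(2r(L)+o(1))r(n)$.

{\bf Definition 2.} A real sequence $v$ is {\em flat} (with respect to $r$)
if $v_n=O(r(n))$ and $v_n-v_{n+1}=o(r(n))$. A summable sequence $c$ is
{\em admissible} if its tails $\sum_{k\ge n}|c_k|$ form a flat sequence.

\begin{Lemma}\label{conv}
Let $c$ be admissible.

{\rm(i)} If $v=O(r)$, then
$\limsup(|c|*|v|)_n/r(n)\le\|c\|_1\limsup|v_n|/r(n)$.

{\rm(ii)} If $v$ is flat, then $\sum_{k\le n}|c_k|\,|v_{n-k}-v_n|=o(r(n))$.

{\rm(iii)} If $I$ and $I'$ are independent with admissible laws, then the law
of $I+I'$ is admissible and $\P(I+I'\ge n,\ I<n,\ I'<n)=o(r(n))$.
\end{Lemma}

\proof. In (i) and (ii), split the sum over $k$ into the ranges $k<L$,
$L\le k\le n-L$ and $k>n-L$. The first range contributes at most the asserted
bound in (i), and $o(r(n))$ in (ii). The second contributes at most a
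constant multiple of $r(L)r(n)$ for large $n$, by (\ref{mid}) and
$\sum_{k\ge L}|c_k|=O(r(L))$. The third contributes $o(r(n))$, because
$c_n=o(r(n))$. Let $n\to\infty$ and then $L\to\infty$.

The probability in (iii) equals
$\sum_{i<n}\P(I=i)\bigl(\P(I'\ge n-i)-\P(I'\ge n)\bigr)$, which is $o(r(n))$
by (ii). Therefore $\P(I+I'\ge n)=\P(I\ge n)+\P(I'\ge n)+o(r(n))$, and this
sequence is flat.

Comparing a heavy tail with a regular one that touches it infinitely often is
an idea going back to \cite{Ru,FK}. The next construction also uses the fact
that unbounded scale mixtures of convolution equivalent laws are
subexponential; compare Tang \cite{Ta}.

\begin{Proposition}\label{maj1}
Let $b(n)\downarrow0$, and suppose that $b(n)$ is not $O(e^{-\varepsilon n})$
for any $\varepsilon>0$. Then there is a subexponential $r\ge b$ such that
$r(n)\le5b(n)$ for infinitely many $n$.
\end{Proposition}

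\proof. Let $\varphi(u)=e^{-u}(1+u)^{-2}$, $u\ge0$, and put $n_1=0$,
$\varepsilon_0=1$. Given $n_j$, put $a_j=2b(n_j)$. Choose
$\varepsilon_j\in(0,\varepsilon_{j-1}/2]$ so small that
$\varphi(\varepsilon_jn)\ge1/2$ whenever $b(n)>b(n_j)/2$. Let $n_{j+1}$ be
the first $n$ with $b(n)>\sum_{i\le j}a_i\varphi(\varepsilon_in)$; it exists
by the assumption on $b$. By construction $n_{j+1}>n_j$ and
$b(n_{j+1})\le b(n_j)/2$. Thus $r(n)=\sum_ia_i\varphi(\varepsilon_in)$
satisfies $r\ge b$ and
$$
r(n_j)\le b(n_j)+\sum_{i\ge j}a_i\le5b(n_j).
$$

It remains to prove that the distribution with tail
$\overline H(x)=\sum_jp_j\varphi(\varepsilon_jx)$, where $p_j=a_j/r(0)$, is
subexponential. Let $\zeta_1,\zeta_2$ be independent with tail $\varphi$, and
put
$$
\kappa(\theta)=\sup_{u\ge0}\frac{\P(\zeta_1+\theta\zeta_2>u)}{\varphi(u)},
\qquad0<\theta\le1.
$$
We have $-\varphi'\le3\varphi$ and
$\int_0^u\varphi(v)\varphi(u-v)\,dv\le8\varphi(u)$, so $\kappa\le25$. The
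first inequality also gives $\kappa(\theta)\le\E e^{3\theta\zeta_2}\to1$ as
$\theta\to0$. Now
$$
\overline{H^{*2}}(x)\le2\sum_jp_j\varphi(\varepsilon_jx)\kappa_j,\qquad
\kappa_j=\sum_{i\le j}p_i\kappa(\varepsilon_j/\varepsilon_i),
$$
and $\limsup\kappa_j\le1$ by dominated convergence. Each fixed term
$\varphi(\varepsilon_jx)$ is $o(\overline H(x))$. Hence
$\limsup\overline{H^{*2}}(x)/\overline H(x)\le2$. The lower limit is at least
$2$ for every distribution on $[0,\infty)$ with unbounded support.

\begin{Proposition}\label{maj2}
Let $b(n)\downarrow0$ and $b(n)\ge cn^{-p}$ for $n\ge1$. For every $A>0$
there is a subexponential $r\ge b$ such that $\{n:r(n)>b(n)\}$ has upper
logarithmic density at most $p/A$.
\end{Proposition}

\proof. Put $r(0)=b(0)$ and $r(n)=\max_{1\le k\le n}b(k)(k/n)^A$. Then
$r\downarrow0$ and $n^Ar(n)$ is non-decreasing, so $r$ is subexponential. If
$r(n)>b(n)$, then $\log(r(n-1)/r(n))=A\log(n/(n-1))\ge A/n$. Therefore the
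sum of $A/n$ over such $n\le N$ is at most
$\log(r(1)/r(N))\le p\log N+O(1)$.

\mysection{The remainder in the renewal theorem}\label{Ren}

Let $(f_k)_{k\ge1}$ be an aperiodic probability distribution with mean
$\mu<\infty$ and tail $\overline F(k)=\sum_{j>k}f_j$. Let $(u_n)_{n\ge0}$ be
its renewal sequence. Put
$$
g_k=\overline F(k)/\mu,\qquad T(n)=\sum_{k\ge n}g_k,\qquad e_n=\mu u_n-1.
$$
The probabilities $g_k$, $k\ge0$, are non-increasing, so $T$ is convex and
\begin{equation}\label{mono}
g_n\le T(n-M)/M\qquad\mbox{for }1\le M\le n.
\end{equation}
The last-renewal identity $\sum_{k\le n}g_k\,\mu u_{n-k}=1$ may be written as
\begin{equation}\label{ren}
(g*e)_n=T(n+1).
\end{equation}
By aperiodicity, $G(z)=\sum g_kz^k$ has no zeros in $|z|\le1$. As in
\cite{EFP}, Wiener's theorem gives $1/G(z)=\sum h_kz^k$ with
$\sum|h_k|<\infty$.

\begin{Proposition}\label{equiv}
Let $r$ be subexponential. Then $e=O(r)$ if and only if $T=O(r)$. In this
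case $g$ is admissible and $e_n=T(n)+o(r(n))$.
\end{Proposition}

\proof. We may assume $r(0)=1$. Let $|e_n|\le Cr(n)$ for all $n$, and put
$A_n=\max_{j\le n}T(j)/r(j)$. Split the sum (\ref{ren}) as in Lemma
\ref{conv}, and use (\ref{mid}) and (\ref{mono}). For fixed $L$, $M$ and all
large $n$,
$$
T(n+1)\le Cr(n-L)+3CA_nr(L)r(n)+\frac{CL}M\,A_nr(n-L-M).
$$
Choose $L$ with $3Cr(L)\le1/5$, and then $M$ with $CL/M\le1/5$. Then
$T(n+1)/r(n+1)\le2C+A_n/2$ for large $n$, so $A_n$ is bounded.

Conversely, let $T=O(r)$. By (\ref{mono}), $g=o(r)$. Hence $T$ is flat and
$g$ is admissible. Put $v=e-T$ and $w=g*v$. By (\ref{ren}) and Lemma
\ref{conv}(ii),
$$
w_n=T(n+1)-(g*T)_n=o(r(n)).
$$
Let $h'$ be the restriction of $h$ to $[0,M]$, where $M$ is so large that
$\|h-h'\|_1\le1/4$. Put $c=h'*g-\delta_0=(h'-h)*g$. Then $\|c\|_1\le1/4$.
Also $|c_n|\le\|h\|_1g_{n-M}$ for $n>M$, so $c$ is admissible. We have
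\begin{equation}\label{fix}
v=h'*w-c*v,\qquad h'*w=o(r).
\end{equation}
By Lemma \ref{conv}(i), $(|c|*r)_n\le r(n)/2$ for large $n$. With
$B_n=\max_{j\le n}|v_j|/r(j)$, relation (\ref{fix}) therefore gives
$|v_n|/r(n)\le1+B_n/2$ for large $n$. Thus $v=O(r)$. Applying Lemma
\ref{conv}(i) to (\ref{fix}) once more, we get
$\limsup|v|/r\le\frac14\limsup|v|/r$. Hence $v=o(r)$.

The implication (i)$\Rightarrow$(ii) in the next theorem belongs to the
Banach algebra approach to renewal theory \cite{Ro,Gr,Fr}. The converse needs
no assumption of long-tailedness or even of heavy-tailedness. It plays the
same role here as the theorem of \cite{K} does for random walk maxima.

\begin{Theorem}\label{iff}
Let $f$ have unbounded support. The following are equivalent:

{\rm(i)} $T$ is subexponential;

{\rm(ii)} $u_n-1/\mu\sim\mu^{-2}\sum_{k>n}\overline F(k)$;

{\rm(iii)} $u_n-1/\mu\ge(1+o(1))\mu^{-2}\sum_{k>n}\overline F(k)$.
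\end{Theorem}

\proof. Proposition \ref{equiv} with $r=T$ gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is obvious. Assume (iii). With $t_n=T(n+1)$ it reads
$\liminf e_n/t_n\ge1$.

{\it Step 1.} Let $J\ge1$ be any integer such that $e_j\ge0$ for $j\ge J$,
and let $c=g_1/2>0$. We claim that
\begin{equation}\label{key}
cg_n+\sum_{j<J}e_jg_{n-j}\le\varepsilon_nt_n,\qquad\mbox{where }
\varepsilon_n\to0.
\end{equation}
Fix $\varepsilon<1/2$ and $L\ge1$ with $t_L\le\varepsilon$. By (\ref{ren}),
for large $n$,
$$
t_n\ge(1-\varepsilon)\sum_{k\le L}g_kt_{n-k}+\sum_{j<J}e_jg_{n-j}.
$$
Since $t_{n-1}=t_n+g_n$, the first sum is at least
$(1-\varepsilon)t_n+g_1g_n$. So the left side of (\ref{key}) is at most
$2\varepsilon t_n$, and the claim follows.

{\it Step 2.} We show that the radius of convergence $R$ of $G$ equals $1$.
Suppose $R>1$. By (\ref{ren}), for small $z$,
$$
\sum_je_jz^j=\frac{1-1/G(z)}{z-1}.
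$$
The right side is analytic near $[0,R)$, and $e_j>0$ for large $j$. By
Pringsheim's theorem the identity persists on $(1,R)$. If $R=\infty$, the
left side tends to $\infty$ and the right side to $0$ as $z\to\infty$. So
$R<\infty$, and letting $z\uparrow R$ shows that $\sum e_jR^j>0$. Take $J$ in
(\ref{key}) so large that $\sum_{j<J}e_jR^j>0$.

Let $0<\delta<\log R$. There are infinitely many $N$ with
$g_NR^N\ge e^{-\delta N/2}$. For these $N$ put
$$
W_n=R^ne^{-\delta|n-N|},\qquad Y=\sum_nW_ng_n\in[e^{-\delta N/2},\infty).
$$
Multiply (\ref{key}) by $W_n$ and sum over $n\ge J$. Any fixed number of
initial terms contributes $O(e^{-\delta N})=o(Y)$. Since
$W_{k-i}\le(e^\delta/R)^iW_k$, we have $\sum W_nt_n=O(Y)$, so the right side
of (\ref{key}) sums to $o(Y)$. Further, $W_{k+j}/W_k$ lies between
$R^je^{-\delta j}$ and $R^je^{\delta j}$. Dividing by $Y$ and letting
$N\to\infty$, we obtain
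$$
c+\sum_{j<J}e_jR^j\le\sum_{j<J}|e_j|R^j(e^{\delta j}-1).
$$
This is false for small $\delta$. Hence $R=1$.

{\it Step 3.} We show that $q_n=g_n/t_n\to0$. Since $t_{n-1}=(1+q_n)t_n$ and
$R=1$, we have $\liminf q_n=0$. Summing the last-renewal identity over $n<J$
gives $J\le\sum_{j<J}\mu u_j$, that is, $\sum_{j<J}e_j\ge0$. Also
$e_j\ge-1$, and $g$ is non-increasing. Therefore
$$
\sum_{j<J}e_jg_{n-j}\ge\sum_{j<J}e_j(g_{n-j}-g_n)\ge-J(g_{n-J}-g_n).
$$
With $\theta=J/(J+c)<1$, inequality (\ref{key}) becomes
$g_n\le\theta g_{n-J}+o(t_n)$. Moreover $t_n\ge(1-Jq_{n-J})t_{n-J}$. Choose
$\eta>0$ with $\theta'=\theta/(1-J\eta)\in(0,1)$. Then, for some sequence
$\varepsilon'_n\to0$,
$$
q_{n-J}\le\eta\quad\mbox{implies}\quad q_n\le\theta'q_{n-J}+\varepsilon'_n.
$$
Take $N$ with $q_N\le\eta$ and $\varepsilon'_n\le(1-\theta')\eta$ for $n>N$.
By induction $q_{N+iJ}\le\eta$ for all $i$, and then $q_{N+iJ}\to0$. Finally,
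$q_{n+l}\le q_n/(1-Jq_n)$ if $0\le l\le J$ and $q_n\le\eta$. Hence $q_n\to0$.

{\it Step 4.} By Step 3, $g_{n-j}=o(t_n)$ for each fixed $j$. So (\ref{ren})
and (iii) give $(g*t)_n\le(1+o(1))t_n$. For independent $I$, $I'$ with law
$g$ this means
$$
\P(I+I'>n)=t_n+(g*t)_n\le(2+o(1))t_n,
$$
which proves (i).

R\,e\,m\,a\,r\,k. Relation (ii) is stated in \cite[Lemma 2]{Is} for all
return times having some infinite moment. Theorem \ref{iff} shows that a
regularity condition is needed there.

\mysection{Harris chains}\label{Har}

Let $X$ be ergodic. By \cite[Theorem 2.1]{Nu} it has a {\em minorisation}
$$
P^m(x,\cdot)\ge s(x)\nu(\cdot),\qquad x\in E,
$$
where $m\ge1$, $0\le s\le1$, $\pi(s)>0$, and $\nu$ is a probability measure.
Put $Q=P^m-s\otimes\nu$ and
$$
a_i=Q^is=Q^i1-Q^{i+1}1,\qquad\pi_l=\pi(s)\,\nu Q^l.
$$
Iterating $\pi=\pi Q+\pi(s)\nu$ gives $\pi=\pi Q^k+\sum_{l<k}\pi_l$. The
decreasing limit of $\pi Q^k$ is $Q$-invariant, so it annihilates $s$ and is
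$P^m$-invariant. By ergodicity it is a multiple of $\pi$, and therefore it is
zero. Thus $\pi=\sum_l\pi_l$.

The numbers $f_k=\nu Q^{k-1}s$ form a probability distribution with mean
$\mu=1/\pi(s)$. Its renewal sequence is $u_0=1$, $u_k=\nu P^{(k-1)m}s$. It is
aperiodic because $u_k\to\pi(s)>0$. In the notation of Section \ref{Ren},
$g_l=\pi_l(E)$ and $T(k)=\pi Q^k1$.

Expand $(Q+s\otimes\nu)^k$ and group the terms by the first and the last
factor $s\otimes\nu$. This gives the first-entrance--last-exit decomposition
\begin{equation}\label{fele}
P^{km}(x,\cdot)=Q^k(x,\cdot)+\sum_{i+j+l=k-1}a_i(x)\,\mu u_j\,\pi_l.
\end{equation}

\begin{Proposition}\label{expan}
Let $r$ be subexponential and $T(k)=O(r(km))$. Let $\eta$ be a probability
measure such that $k\mapsto\eta Q^k1$ is flat with respect to
$k\mapsto r(km)$. Put
$$
M_k(x,\cdot)=Q^k(x,\cdot)-Q^k1(x)\,\pi+T(k)\pi-\pi Q^k.
$$
Then $\int\|P^{km}(x,\cdot)-\pi-M_k(x,\cdot)\|\,\eta(dx)=o(r(km))$.
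\end{Proposition}

\proof. We have $\sum_ia_i=1$ $\eta$-almost everywhere. Put $e_j=-1$ for
$j<0$. By (\ref{fele}),
$$
P^{km}(x,\cdot)-\pi-M_k(x,\cdot)=\sum_{i,l\ge0}
\bigl(e_{k-1-i-l}+\I\{i\ge k\}+\I\{l\ge k\}-T(k)\bigr)a_i(x)\pi_l.
$$
Let $I$ and $I'$ be independent with the admissible laws $(\eta(a_i))$ and
$g$. The integral in question is at most
$$
\E\bigl|e_{k-1-I-I'}+\I\{I\ge k\}+\I\{I'\ge k\}-T(k)\bigr|.
$$
The event $\{I+I'<k\}$ contributes at most
$$
\sum_{j<k}\P(I+I'=j)\,|e_{k-1-j}-e_{k-1}|+|e_{k-1}-T(k)|.
$$
By Proposition \ref{equiv}, $e$ is flat and $e_{k-1}-T(k)=o(r(km))$. So this
is $o(r(km))$, by Lemma \ref{conv}(ii) and (iii). The complementary event
contributes at most
$$
\P(I+I'\ge k,\ I<k,\ I'<k)+\P(I\ge k)T(k)+\P(I+I'\ge k)T(k),
$$
which is $o(r(km))$ by Lemma \ref{conv}(iii).

\begin{Theorem}\label{struct}
Let $X$ be ergodic and $r$ subexponential. The following are equivalent:

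{\rm(a)} $\alpha=O(r)$;

{\rm(b)} $\beta=O(r)$;

{\rm(c)} $\int_Bd_x(n)\pi(dx)=O(r(n))$ for some $B$ with $\pi(B)>0$;

{\rm(d)} $T(k)=O(r(km))$ for some minorisation, or equivalently for every
one.

\noindent If they hold, then $\alpha(n)=T(\lfloor n/m\rfloor)+o(r(n))$, and
{\rm(\ref{r1})--(\ref{r4})} hold along all integers with $o(r(n))$ on the
right side. The sets $K_j$ may be chosen independently of $r$.
\end{Theorem}

\proof. Clearly (b) implies (a) and (c). Assume (a) and take any
minorisation. Since $\nu\le\mu\pi$, the difference $u_k-\pi(s)$ is the
stationary covariance of $(d\nu/d\pi)(X_0)\in[0,\mu]$ and
$s(X_{(k-1)m})\in[0,1]$. Integrating over level sets bounds its modulus by
$\mu\alpha((k-1)m)$. By Proposition \ref{equiv}, (d) holds for this
minorisation.

Assume (c). Take any minorisation, and choose $l$ with $\nu P^l(B)>0$. Then
$P^{m+l}\ge s'\otimes\nu'$, where $s'=\nu P^l(B)\,s$ and $\nu'$ is $\nu P^l$
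conditioned on $B$. The measure $\nu'$ is concentrated on $B$ and
$\nu'\le\pi/\pi(s')$. So the new renewal sequence satisfies
$$
|u'_k-\pi(s')|\le\int d_x((k-1)(m+l))\,\nu'(dx)=O\bigl(r(k(m+l))\bigr).
$$
Again Proposition \ref{equiv} gives (d), for the new minorisation.

Now assume (d) for one minorisation. Write $n=km+i$ with $0\le i<m$, and note
that $r(n)\sim r(km)$ and $g_k=o(r(n))$. Proposition \ref{expan} applies to
$\eta=\pi$. Since $\int\|M_k(x,\cdot)\|\pi(dx)\le4T(k)$, we get
\begin{equation}\label{up}
\beta(n)\le\beta(km)\le2T(k)+o(r(n)).
\end{equation}
This proves (b).

Put $\psi_j=1-Q^j1$, and let $K_j$ be the set on which
$$
\sum_{l<j}\frac{d\pi_l}{d\pi}\ge\frac12\quad\mbox{and}\quad
P^l\psi_j\ge\frac12\ \mbox{ for }l=1,\ldots,m.
$$
All these functions increase to $1$ $\pi$-almost everywhere as $j\to\infty$.
So the sets $K_j$ increase and $\pi(K_j)\to1$. Fix $K=K_j$. The first
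condition gives
\begin{equation}\label{K1}
\int_KQ^k1\,d\pi\le2\sum_{l<j}\pi_lQ^k1\le2jg_k.
\end{equation}
Consider the measure $\rho_n=\pi Q^kP^i$, whose mass is $T(k)$. We have
$\rho_nP^{m-i}=\pi Q^{k+1}+g_k\nu$. So the second condition gives
\begin{equation}\label{K2}
\rho_n(K)\le2\rho_nP^{m-i}\psi_j\le2\bigl(T(k+1)-T(k+1+j)+g_k\bigr)
\le2(j+1)g_k.
\end{equation}

By (\ref{K1}), the first two terms of $M_k(x,\cdot)$ are negligible after
integration over $K$. Apply the contraction $P^i$ to the remaining terms.
With $\lambda_n=T(k)\pi-\rho_n$ we obtain
\begin{equation}\label{lam}
\int_K\|P^n(x,\cdot)-\pi-\lambda_n\|\,\pi(dx)=o(r(n)).
\end{equation}
From (\ref{K2}) and (\ref{lam}), uniformly in $A,B\subseteq K$,
\begin{equation}\label{cov}
\P_\pi(X_0\in A,\ X_n\in B)-\pi(A)\pi(B)=T(k)\pi(A)\pi(B)+o(r(n)).
\end{equation}
Take $A=B=K_j$ and let $j$ be large. This shows
$\alpha(n)\ge T(k)+o(r(n))$. Together with (\ref{up}) and $2\alpha\le\beta$
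it yields
$$
\alpha(n)=T(k)+o(r(n)),\qquad\beta(n)=2T(k)+o(r(n)).
$$
This gives the analogue of (\ref{r1}) and, by (\ref{cov}), that of
(\ref{r4}). The analogue of (\ref{r3}) follows from (\ref{lam}), because
$\lambda_n$ does not depend on $x$. Finally,
$\lambda_n(K_j)\le\frac12\|\lambda_n\|\le T(k)$ for every $j$. So (\ref{K2})
gives
\begin{equation}\label{norm}
\tfrac12\|\lambda_n\|=T(k)+o(r(n)),
\end{equation}
and the analogue of (\ref{r2}) follows from (\ref{lam}).

Once (b) is known, (d) holds for every minorisation. Hence the sets $K_j$ can
be built from one minorisation fixed in advance.

\medskip
\proof\ of Theorem \ref{main}. Let $r$ be subexponential with $\beta=O(r)$.
Along any set of times on which $r=O(\beta)$, Theorem \ref{struct} gives
$\alpha\asymp r$, and hence (\ref{r1})--(\ref{r4}). Proposition \ref{maj1}
with $b=\beta$ provides such an $r$ and an infinite set of such times. This
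proves the first assertion.

For (i), enumerate the countably many relations (\ref{r1})--(\ref{r4}) with
$K=K_1,K_2,\ldots$ Let $\varepsilon_l(n)$ be the modulus of the left side of
the $l$th relation divided by $\alpha(n)$, and put
$\varepsilon(n)=\sum_l2^{-l}\min(1,\varepsilon_l(n))$. By Proposition
\ref{maj2}, for each $\delta>0$ the set $\{n:\varepsilon(n)>\delta\}$ has
upper logarithmic density at most $p/A$ for every $A$. So its logarithmic
density is zero. The usual diagonal argument gives a set of logarithmic
density one along which $\varepsilon(n)\to0$.

For (ii) it suffices to show that $\beta\asymp r$. If $\alpha\asymp r$, this
follows from Theorem \ref{struct}. If $d_x\asymp r$ on a set of positive
measure, choose a subset $B$ of positive measure on which the constants are
uniform. Then $\int_Bd_x(n)\pi(dx)\asymp r(n)$. This bounds $\beta$ from
below, and Theorem \ref{struct}(c) bounds it from above.

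\mysection{Geometric ergodicity and attainable rates}\label{Cou}

If $E$ is countable and $X$ is irreducible, then every finite set lies in
some $K_j$. So (\ref{r2})--(\ref{r4}) hold for individual states. Read in the
contrapositive, Theorem \ref{main} gives tests for geometric ergodicity in
which no rate appears.

\begin{Corollary}
An ergodic chain is geometrically ergodic if
$\beta(n)\ge(2+\varepsilon)\alpha(n)$ for some $\varepsilon>0$ and all large
$n$. An irreducible ergodic chain on a countable space is geometrically
ergodic if, for some states $x$, $y$ and some $\varepsilon>0$, one of the
following holds for all large $n$:

{\rm(i)} $P^n(x,y)\le\pi(y)$;

{\rm(ii)} $d_y(n)\le(1-\varepsilon)d_x(n)$;

{\rm(iii)} $\|P^n(x,\cdot)-P^n(y,\cdot)\|\ge\varepsilon d_x(n)$.
\end{Corollary}

For a state $z$ of such a chain we may take $m=1$, $s=\I_{\{z\}}$ and
$\nu=P(z,\cdot)$. Then $u_n=P^n(z,z)$ and $T(n)=\P_\pi(\tau_z\ge n)$, where
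$\tau_z=\min\{k\ge0:X_k=z\}$. By Proposition \ref{equiv}, the hypothesis of
Theorem \ref{main}(ii) therefore holds as soon as
$|P^n(z,z)-\pi(z)|\asymp r(n)$ for a single state $z$.

\begin{Corollary}\label{rates}
Let $r$ be subexponential. There is an ergodic chain with
$\alpha(n)\sim r(n)$ if and only if $r$ is asymptotically equivalent to a
convex sequence. The same holds for $\beta(n)/2$.
\end{Corollary}

\proof. Suppose $\alpha\sim r$ or $\beta/2\sim r$. By Theorem \ref{struct},
$r(n)\sim T(\lfloor n/m\rfloor)$. This differs by at most
$g_{\lfloor n/m\rfloor}=o(r(n))$ from the value at $n/m$ of the linear
interpolation of $T$, which is convex.

Conversely, we may assume that $r$ is convex. Put $g_k=r(k)-r(k+1)$ for
$k\ge n_0$, $g_k=g_{n_0}$ for $1\le k<n_0$, and $g_0=1-\sum_{k\ge1}g_k$.
Since $kg_k\to0$, we have $g_0>g_1$ when $n_0$ is large. So
$f_k=(g_{k-1}-g_k)/g_0$ is an aperiodic distribution with finite mean. Take
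the chain that jumps from $0$ to $k-1$ with probability $f_k$, and from
$k\ge1$ to $k-1$. It has $T(n)=r(n)$ for $n\ge n_0$, and Theorem \ref{struct}
applies.

{\bf Example 1.} The sequence $r(n)=(3+2\sin\log n)/n$, $n\ge1$, decreases
and is subexponential. Suppose it were equivalent to a convex sequence.
Rescaling by $e^{2\pi j}$ and letting $j\to\infty$ would show that
$(3+2\sin\log y)/y$ is convex. But its second derivative,
$(6+2\sin\log y-6\cos\log y)/y^3$, takes negative values. So no ergodic chain
has $\alpha(n)\sim r(n)$.

{\bf Example 2.} We show that $\cN$ need not contain all large times. Take
the states $0$ and $(j,i)$, where $j\ge1$ and $i=1,2,3$. The chain moves from
$0$ to $(j,i)$ with probability $\delta_j$, and from $(j,i)$ to $0$ with
probability $\varepsilon_j$. Otherwise it stays in place. Here
$3\sum\delta_j\le1/2$ and $1/2\ge\varepsilon_1>\varepsilon_2>\cdots$.

First keep only the levels $j\le J$. This finite chain is reversible and has
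non-negative spectrum. On the functions that do not depend on $i$, the
eigenvalues strictly interlace with the numbers $1-\varepsilon_j$. So the
second largest eigenvalue of the chain is $1-\varepsilon_J$. Its eigenspace
consists of the functions supported on level $J$ with zero sum. Therefore
$$
\frac{\P_\pi(X_0=x,\ X_n=y)-\pi(x)\pi(y)}{\pi(J,1)(1-\varepsilon_J)^n}
\ \to\ \I\{x=y\}-\frac13
$$
for $x,y$ on level $J$, and the limit is zero for all other pairs. Hence
$\beta(n)/\alpha(n)\to2/(2/3)=3$.

Now choose $n_J>n_{J-1}$ at which this ratio exceeds $3-1/J$. Take the later
values $\varepsilon_j$ and $\delta_j/\varepsilon_j$ so small that this
inequality survives. Proceeding inductively, with $\varepsilon_j\to0$ and
$\sum\delta_j/\varepsilon_j<\infty$, we get an ergodic chain with
$\limsup\beta(n)/\alpha(n)\ge3$. It is not geometrically ergodic, because
each $1-\varepsilon_j$ is an eigenvalue with a bounded eigenfunction.

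\mysection{Individual starting points}\label{Ind}

On a general state space, (\ref{r2}) gives convergence of $d_x(n)/\alpha(n)$
in measure. The next theorem decides when it holds almost everywhere. By
Corollary \ref{rates} it is enough to consider convex rates. For a
subexponential $r$ put
$$
n_j=\min\{n:r(n)\le2^{-j}\},\qquad D_j=n_{j+1}-n_j.
$$
Then $r(n_j)\sim2^{-j}$ and $D_j\to\infty$. Sums over $j$ below start from a
large $j_0\ge3$.

\begin{Theorem}
Let $r$ be convex and subexponential.

{\rm(i)} If $\sum1/D_j<\infty$, then every ergodic chain with
$\alpha\asymp r$ satisfies $d_x(n)\sim\alpha(n)$ for $\pi$-almost all $x$.

{\rm(ii)} If $\sum1/D_j=\infty$, then there is an ergodic chain with
$\alpha\asymp r$ such that $\limsup d_x(n)/\alpha(n)=\infty$ on a set of
positive $\pi$-measure.
\end{Theorem}

Case (i) covers all convex regularly varying rates. For
$r(n)=e^{-n^\gamma}$ we have $D_j\asymp j^{1/\gamma-1}$, so (i) applies
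exactly when $\gamma<1/2$.

\proof. (i) Put $k_j=\lfloor n_j/m\rfloor$. By (\ref{mono}),
$g_{k_j}=O(2^{-j}/D_{j-1})$. So (\ref{K1}) gives
$\sum_j2^j\int_KQ^{k_j}1\,d\pi<\infty$ for each of the sets $K$ of Theorem
\ref{struct}. Thus $Q^{k_j}1(x)=o(2^{-j})$ for almost all $x$. By
monotonicity, $Q^k1(x)=o(r(km))$ for these $x$. Proposition \ref{expan} with
$\eta=\delta_x$ gives $\|P^n(x,\cdot)-\pi-\lambda_n\|=o(r(n))$, and
(\ref{norm}) finishes the proof.

(ii) Put $y_j=2^{-j}/D_j$. Let $\Lambda$ be the set of $j$ such that
$(3/2)^iy_i\le(3/2)^jy_j$ for all $i\ge j$. Since $(3/2)^iy_i\to0$, for each
$j$ there is $j'\in\Lambda$, $j'\ge j$, with $(3/2)^jy_j\le(3/2)^{j'}y_{j'}$.
This means $1/D_j\le(3/4)^{j'-j}/D_{j'}$. Hence
$\sum_{j\in\Lambda}1/D_j=\infty$. Choose $H_j\to\infty$ with $1\le H_j\le j$
and $\sum_{j\in\Lambda}1/(H_jD_j)=\infty$. Equip $\Omega=\{0,1\}^\Lambda$
with the product law under which $\omega_j=1$ has probability $1/(H_jD_j)$.

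Define a chain on ${\bf Z}_+\cup\Omega$ as follows.
\begin{itemize}
\item From $k\ge1$ it moves to $k-1$.
\item From $0$ it moves to $k\ge0$ with probability $p_k$, and with
probability $1/2$ to a point of $\Omega$ drawn from the product law. Here
$\sum p_k=1/2$, $p_0>0$, and $\sum_{k\ge n}p_k=c(r(n)-r(n+1))$ for $n\ge1$,
with a small $c>0$.
\item From $\omega\in\Omega$ it moves to $n_j-2$ with probability
$\omega_jH_j2^{-j}$, $j\in\Lambda$, and otherwise to $0$.
\end{itemize}
For $n\ge2$ the return time to $0$ has tail
$$
\overline F(n)=c(r(n)-r(n+1))+\frac12\sum_{j\in\Lambda:\ n_j>n}y_j.
$$
By the definition of $\Lambda$, the last sum is at most three times its first
term $y_j$. By convexity, $n<n_j$ implies
$$
r(n)-r(n+1)\ge\frac{r(n_j)-r(n_{j+1})}{D_j}\sim\frac{y_j}2.
$$
So $\overline F(n)\asymp r(n)-r(n+1)$. The chain is therefore ergodic. With
the minorisation at the state $0$ we have $T\asymp r$, and so
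$\alpha\asymp r$ by Theorem \ref{struct}.

We have $Q^{n_j-1}1(\omega)\ge\omega_jH_j2^{-j}$. By the Borel--Cantelli
lemma, $Q^n1(\omega)/r(n)$ is unbounded for almost all $\omega\in\Omega$.
On the other hand, apply the last-exit decomposition
$P^{n+1}=Q^{n+1}+\sum_{k\le n}P^{n-k}s\otimes\nu Q^k$ to the function $1$.
This gives
$$
Q^{n+1}1(x)=T(n+1)-\sum_{k\le n}g_k\bigl(\mu P^{n-k}s(x)-1\bigr).
$$
If $d_x=O(r)$, the right side is $O(r(n))$ by Lemma \ref{conv}(i). Hence
$d_\omega(n)/r(n)$ is unbounded for almost all $\omega$. Since
$\pi(\Omega)>0$, the proof is complete.

\mysection{Local asymptotics}\label{Loc}

Let $X$ be an irreducible ergodic chain on a countable space. Take the
minorisation at a state $z$, so that $g_n=\P_\pi(\tau_z=n)$. In the
terminology of \cite{AFK}, $g$ is $\Delta$-subexponential with $\Delta=(0,1]$
if $g_{n+1}\sim g_n$ and $(g*g)_n\sim2g_n$. Under this condition relation
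(\ref{r4}) may be differenced in $n$.

\begin{Proposition}
If $g$ is $\Delta$-subexponential with $\Delta=(0,1]$, then
$P^n(x,y)-P^{n+1}(x,y)\sim\pi(y)g_n$ for all $x$ and $y$.
\end{Proposition}

\proof. The coefficients of $1/G$ are $h_n=\mu(u_n-u_{n-1})$, with
$u_{-1}=0$. By \cite[Theorem 1]{CNW}, if $\Phi$ is analytic near
$\{G(w):|w|\le1\}$, then the coefficients of $\Phi\circ G$ are
$(\Phi'(1)+o(1))g_n$. Thus $h_n\sim-g_n$. From (\ref{fele}),
$$
P^{n+1}(x,y)-P^n(x,y)=Q^{n+1}(x,y)-Q^n(x,y)
+\sum_{i+j+l=n}a_i(x)\,h_j\,\pi_l(y).
$$
Choose $k$ and $k'$ with $\nu Q^k(x)>0$ and $a_{k'}(y)>0$. Then
\begin{gather*}
\nu Q^k(x)\,a_n(x)\le f_{n+k+1},\qquad
\mu\pi_n(y)\,a_{k'}(y)\le f_{n+k'+1},\\
\nu Q^k(x)\,Q^n(x,y)\,a_{k'}(y)\le f_{n+k+k'+1}.
\end{gather*}
Since $f_n=\mu(g_{n-1}-g_n)=o(g_n)$, the sequences $a_n(x)$, $\pi_n(y)$ and
$Q^n(x,y)$ are $o(g_n)$. The first two have sums $1$ and $\pi(y)$.

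By \cite[Proposition 3]{AFK}, if two probability sequences equal
$(c_1+o(1))g_n$ and $(c_2+o(1))g_n$, with $c_1,c_2\ge0$, then their
convolution equals $(c_1+c_2+o(1))g_n$. Apply this, after normalisation,
separately to the positive and the negative part of $h$. The triple
convolution above is then equivalent to $-\pi(y)g_n$, as required.

\end{document}
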